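\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bloch}{\mathscr{B}}
\newcommand{\grad}{\widetilde\nabla}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Spectra of composition operators on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the spectrum of every bounded weighted composition operator on the Bergman spaces of a bounded convex domain in $\C^N$ whose symbol has an attracting fixed point, or a uniformly attracting manifold of fixed points. For unweighted operators with an attracting fixed point, we also treat the Hardy spaces of the ball, the Bloch space, and BMOA of the disc. Neither univalence nor boundary regularity is assumed.
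\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded convex domain in $\C^N$, for instance the disc $\D$, the ball $\B_N$ or the polydisc. A holomorphic map $\varphi:\Omega\to\Omega$ and a function $u\in Hol(\Omega)$ induce the weighted composition operator
\[
 T=uC_\varphi,\qquad Tf=u\cdot(f\circ\varphi).
\]
Its powers are $T^nf=u_n\cdot(f\circ\varphi_n)$, where $\varphi_n$ is the $n$th iterate and $u_n=\prod_{j<n}u\circ\varphi_j$. At a fixed point $a$, let $\omega_1(a),\dots,\omega_N(a)$ be the eigenvalues of $\varphi'(a)$, and put $\omega(a)^\beta=\prod_i\omega_i(a)^{\beta_i}$ for $\beta\in\N_0^N$. The fixed point is \emph{attracting} if $|\omega_i(a)|<1$ for all $i$.

For a bounded operator $T$, we write $\sigma(T)$ for the spectrum and $\sigma_{ess}(T)$ for the set of $\lambda$ such that $\lambda I-T$ is not Fredholm. The corresponding radii are $r(T)$ and $r_{ess}(T)$. Suppose that $\varphi$ has an attracting fixed point $a$ and that $C_\varphi$ is bounded on one of the classical spaces $X$. A problem that goes back to Kamowitz \cite{Kam} and Cowen \cite{Cow}, and in several variables to Cowen and MacCluer \cite{CM94,CM}, is whether
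\begin{equation}\label{eq:formula}
 \sigma(C_\varphi)=\{\lambda:|\lambda|\le r_{ess}(C_\varphi)\}\cup\{\omega(a)^\beta:\beta\in\N_0^N\}.
\end{equation}
The next theorem gathers the principal published cases.

\medskip
\noindent\textbf{Theorem A.} \textit{Formula \eqref{eq:formula} holds in each of the following situations.
\begin{enumerate}[(i)]
\item $X=H^2(\D)$, and $\varphi$ is univalent \cite{CM94}, or holomorphic across the circle and not inner \cite{Kam}.
\item $X=H^\infty(\D)$ \cite{Zhe}, or $X$ is the Bloch space of $\D$ \cite{AL}.
\item $X=BMOA$, $\varphi$ is univalent, and the essential spectral radius on $H^2(\D)$ is positive \cite{LP}.
\item $X=H^2(\B_N)$, and $C_\varphi$ is compact \cite{Mac} or $\varphi$ is linear fractional \cite{JC}.
\end{enumerate}}
\medskip

Further results in one variable are in \cite{Bou,GM,MS}. For univalent maps of the ball, Cowen and MacCluer \cite{CM94} found a disc in the spectrum whose radius is computed from reproducing kernels. Inclusions of this kind for weighted operators are in \cite{GLW}. These arguments test the adjoint along one orbit at a time. For a general symbol, however, the size of $T^n$ comes from many orbits that end near the same point.

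We prove \eqref{eq:formula} in every dimension, with no further hypothesis on the symbol. One ingredient has a parallel in the paper of Galanopoulos, Mahillo, Oliva-Maza and Siskakis on Hausdorff matrices \cite[Lemmas 3.3--3.5]{GMOS}. They solve a resolvent equation by averaging a composition semigroup along its orbits. The averages converge far inside the spectrum, because the data are first multiplied by factors that vanish to high order at the ends of the orbits. The discrete counterpart of such an average is
\begin{equation}\label{eq:orbit}
 R_\lambda f=\sum_{j=0}^\infty\lambda^{-j-1}u_j\cdot(f\circ\varphi_j).
\end{equation}
We use this series to estimate the powers of $T$. If the resolvent exists at $\lambda$, it equals $R_\lambda$ on functions that vanish to high order at the fixed points. (These subspaces were already used in \cite{Kam}.) We then multiply a test function by one factor that decays along the future of an orbit and by another that vanishes on its past. In effect, only the $n$th term of \eqref{eq:orbit} survives. The new point is that, on a convex domain, a space of test functions whose dimension is polynomial in $n$ serves \emph{all} orbits that reach a given small ball at time $n$. Thus a bound for the resolvent at one point gives a bound for all powers of $T$.

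In several variables the set $V$ of fixed points may have positive dimension, and the method allows this. We call $V$ \emph{uniformly attracting} if $\varnothing\ne V\ne\Omega$ and
\[
 \sup\{|\omega_i(a)|:a\in V,\ \omega_i(a)\ne1\}<1.
\]
An attracting fixed point is the case $V=\{a\}$. Let $X_m$ be the subspace of functions in $X$ that vanish to order at least $m$ at every point of $V$. It is closed and invariant under $T$. Put
\[
 \rho=\lim_{m\to\infty}r(T|_{X_m}),\qquad
 \Sigma=\overline{\{u(a)\omega(a)^\beta:a\in V,\ \beta\in\N_0^N\}}.
\]
The spaces in the two theorems are defined in Section~\ref{sec:spaces}.

\begin{theorem}\label{th:one}
Let $\Omega\subset\C^N$ be a bounded convex domain. Let $X$ be $H^\infty(\Omega)$ or a Bergman space $A^p_\alpha(\Omega)$, with $1\le p<\infty$ and $\alpha>-1$. If $T=uC_\varphi$ is bounded on $X$ and $V$ is uniformly attracting, then
\[
 \sigma(T)=\{\lambda:|\lambda|\le\rho\}\cup\Sigma.
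\]
If $V$ is a single point, then $\rho=r_{ess}(T)$.
\end{theorem}

\begin{theorem}\label{th:two}
Let $1\le p<\infty$ and $\alpha>-1$, and let $X$ be one of the spaces
\[
 A^p_\alpha(\Omega),\qquad H^\infty(\Omega),\qquad H^p(\B_N),\qquad \Bloch(\Omega),\qquad BMOA(\D).
\]
If $\varphi$ has an attracting fixed point $a$ and $C_\varphi$ is bounded on $X$, then \eqref{eq:formula} holds. Moreover, on the first three spaces,
\[
 \sigma_{ess}(C_\varphi)=\{\lambda:|\lambda|\le r_{ess}(C_\varphi)\}.
\]
\end{theorem}

Lemma~\ref{lem:radius} computes the radius in Theorem~\ref{th:one} from $u$ and $\varphi$. The proofs do not exclude $N=1$, but our concern is with several variables, weights and BMOA. We do not treat unimodular eigenvalues other than $1$, the Hardy spaces of the polydisc, or BMOA of the ball.

Section~\ref{sec:prelim} contains the facts we need on convex domains, iteration and the series \eqref{eq:orbit}. The theorems are proved in Sections~\ref{sec:one} and~\ref{sec:two}. Section~\ref{sec:examples} exhibits two phenomena that require $N\ge2$. In particular, on $H^p(\B_N)$ the radius in \eqref{eq:formula} can be arbitrarily large. A separation lemma is proved in the appendix.

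\section{Preliminaries}\label{sec:prelim}

From now on, $V$ is uniformly attracting. Unless we say otherwise, implicit constants are independent of the time $n$ and of the points and functions under consideration.

\subsection{Convex domains and spaces of holomorphic functions}\label{sec:spaces}

Let $k$ be the Kobayashi distance of $\Omega$ and $|\xi|_z$ its infinitesimal form, normalized so that $|\xi|_0=|\xi|$ on $\D$. The open balls $B(w,R)$ are relatively compact, and holomorphic maps do not increase $k$. We use Lempert's theorem \cite{Lem}; see also \cite[Section 2.6]{Aba}. It states that for distinct $w,z\in\Omega$ there are holomorphic maps $\gamma:\D\to\Omega$ and $\ell:\Omega\to\D$ with
\[
 \ell\circ\gamma=\mathrm{id},\qquad\gamma(0)=w,\qquad\gamma(t)=z,\qquad t=\tanh k(w,z).
\]
We call $\gamma$ and $\ell$ extremal for $(w,z)$. The curve $\gamma([0,t])$ is a geodesic.

Let $\delta(z)$ be the Euclidean distance to $\partial\Omega$, and let $d\nu=\delta^\alpha\,d\mathrm{vol}$. The Bergman space is $A^p_\alpha(\Omega)=Hol(\Omega)\cap L^p(\nu)$. The Bloch space $\Bloch(\Omega)$ is defined by the seminorm $\sup_\Omega|\grad f|$, where
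\[
 |\grad f(z)|=\sup_{\xi\ne0}|f'(z)\xi|/|\xi|_z.
\]
The norm of $H^p(\B_N)$ is taken with respect to normalized surface measure $\varsigma$. The space $BMOA(\D)$ is defined by the seminorm $\sup_{x\in\D}\norm{f\circ\gamma_x-f(x)}_{H^2}$, where $\gamma_x(t)=(x-t)/(1-\bar xt)$. Adding $|f(a)|$ turns each seminorm into a norm. All these spaces contain $H^\infty$ continuously and embed continuously in $Hol(\Omega)$.

The following normalization is a standard one, in the spirit of Frankel \cite{Fra}. We write $\norm x_1=\sum|x_i|$.

\begin{lemma}
For each $w\in\Omega$ there are complex affine coordinates $x=A_w(z)$, centred at $w$, in which
\[
 \{\norm x_1<1\}\subset\Omega\subset\{\Real x_i<1,\ i=1,\dots,N\}.
\]
\end{lemma}
\begin{proof}
The linear functionals $L$ with $\Real L<1$ on $\Omega-w$ form a compact neighbourhood of $0$. Choose $L_1,\dots,L_N$ in this set with determinant of maximal modulus, and put $x_i=L_i(z-w)$. By Cramer's rule, every $L$ in the set equals $\sum c_iL_i$ with $|c_i|\le1$. The first inclusion now follows from the Hahn--Banach theorem.
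\end{proof}

We call these the \emph{coordinates at $w$}. The functions $\chi_i=x_i/(2-x_i)$ map $\Omega$ into $\D$. The two inclusions give
\begin{equation}\label{eq:distance}
 \tanh k(w,x)\le\norm x_1\le N(e^{2k(w,x)}-1).
\end{equation}
If $\delta_1(x)$ is the $\norm\cdot_1$-distance from $x$ to $\partial\Omega$, they also give
\begin{equation}\label{eq:metric}
 |\xi|_x\le\frac{\norm\xi_1}{\delta_1(x)},\qquad\text{and}\qquad
 |\xi|_x\asymp\norm\xi_1\asymp\max_i|\chi_i'(x)\xi|\quad\text{if }\norm x_1\le\tfrac12.
\end{equation}
Fix an integer $M_0\ge3+|\alpha|$, and define
\[
 E_w=\prod_{i=1}^N(1-x_i/2)^{-M_0},\qquad v(w)=\delta(w)^\alpha|\det A_w'|^{-2}.
\]
Then $|E_w|\asymp\prod(1+|x_i|)^{-M_0}$ on $\Omega$. In particular, $|E_w|\asymp1$ on $B(w,R)$ for each fixed $R$.

\begin{lemma}\label{lem:bergman}
Let $1\le p<\infty$, $R\ge0$ and $s>0$. Then $\int|E_w|^p\,d\nu\lesssim v(w)$ and $\nu(B(w,s))\asymp v(w)$. Also, $v(z)\asymp v(w)$ if $k(z,w)\le R$. For $f\in Hol(\Omega)$,
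\begin{equation}\label{eq:submean}
 \sup_{k(y,z)\le R}|f(y)|^p\lesssim\int_{B(z,R+s)}|f(w)|^p\,\frac{d\nu(w)}{v(w)}.
\end{equation}
\end{lemma}
\begin{proof}
Use the coordinates at $w$, and let $q\le\norm\cdot_1$ be the Minkowski functional of $\Omega$. Concavity of $\delta$ gives
\[
 (1-q(x))\delta(w)\le\delta(x)\le(1+\norm x_1)\delta(w).
\]
The upper bound proves the first assertion for $\alpha\ge0$. For $\alpha<0$, note that $W=\prod(1+|x_i|)^{-3}$ is integrable on $\C^N$ and decreases along rays. Hence $\int_{t\Omega}W\ge t^{2N}\int_\Omega W$ for $0<t<1$. It follows that $\int_{\{0<1-q<t\}}W\lesssim t$, and so $\int_\Omega W(1-q)^\alpha\lesssim1$.

The first assertion implies $\nu(B(w,s))\lesssim v(w)$. The reverse estimate holds because $B(w,s)$ contains $\{\norm x_1<\tanh s\}$. Comparing balls gives $v(z)\asymp v(w)$. Finally, \eqref{eq:submean} follows from the sub-mean-value inequality on $\{\norm x_1<\tanh s\}$ in the coordinates at $y$.
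\end{proof}

\subsection{Iterates}

The iterates of a self-map of $\Omega$ converge locally uniformly if it has a fixed point at which all eigenvalues lie in $\D\cup\{1\}$; see \cite[Theorem 2.4.1]{Aba}. Thus $\pi=\lim\varphi_n$ is a holomorphic retraction onto $V$, and $\pi\circ\varphi=\pi$. We write $z_j=\varphi_j(z)$ and $d(z)=\min_{a\in V}k(z,a)$. The function $d$ does not increase along orbits, and $k(z,\pi(z))\le2d(z)$.

\begin{lemma}
There are $n_0\ge1$ and $0<\eta\le1/4$ such that
\[
 d(z_{n_0})\le\max\{d(z)/2,\ d(z)-\eta\},\qquad z\in\Omega.
\]
\end{lemma}
\begin{proof}
Use the coordinates at $a\in V$. By \eqref{eq:distance}, the maps $\varphi_n$ and $\pi$ are bounded on $\{\norm x_1\le1/2\}$ by a constant depending only on $N$. Hence the matrices $\varphi'(a)-\pi'(a)$ are uniformly bounded. Their spectral radii stay away from $1$ by hypothesis, so their powers $\varphi_n'(a)-\pi'(a)$ tend to $0$ uniformly in $a$. Cauchy's estimates now give
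\[
 \norm{\varphi_n(x)-\pi(x)}_1\le c_n\norm x_1+C\norm x_1^2,\qquad\norm x_1\le1/4,
\]
where $c_n\to0$ and $c_n,C$ do not depend on $a$. By \eqref{eq:distance} and \eqref{eq:metric}, we can choose $n_0$ and $\eta$ so that $k(y_{n_0},\pi(y))\le k(y,a)/2$ whenever $k(y,a)\le2\eta$. This settles the case $d(z)\le2\eta$.

Otherwise, let $a\in V$ be nearest to $z$, and take $y$ on a geodesic from $a$ to $z$ with $k(a,y)=2\eta$. Then $d(z_{n_0})\le k(z,y)+d(y_{n_0})\le d(z)-\eta$.
\end{proof}

Put $\theta=2^{-1/n_0}$. For $j\ge1$ the lemma yields
\begin{align}
 d(z_j)&\le C_R\theta^j&&\text{if }d(z)\le R,\label{eq:decay}\\
 k(z,z_j)&\ge\eta\lfloor j/n_0\rfloor&&\text{if }d(z_{j-1})\ge1/2,\label{eq:drift}\\
 k(z,z_j)&\ge\eta/n_0&&\text{if }d(z)\ge1/2.\label{eq:gap}
\end{align}
For the last inequality, observe that $\eta\le k(z,z_{jn_0})\le n_0k(z,z_j)$. We now fix $s>0$ with
\[
 5s\le\eta/n_0,\qquad N(e^{6s}-1)\le1/4.
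\]
Then $3s\le1/8$, and $\norm x_1<1/4$ on $B(w,3s)$ in the coordinates at $w$.

\subsection{Jets and the orbit series}

In this subsection, $X$ and $T$ are as in either of the two theorems.

\begin{lemma}\label{lem:jets}
We have $0\in\Sigma\subset\sigma(T)\subset\{|\lambda|\le\rho\}\cup\Sigma$. If $\lambda\notin\sigma(T)$, then $(\lambda I-T)X_m=X_m$ for every $m$.
\end{lemma}
\begin{proof}
Let $a\in V$. Some $\omega_i(a)$ lies in $\D$, since otherwise $\pi'(a)$ would be invertible and $V=\Omega$. Hence $0\in\Sigma$.

On Taylor polynomials at $a$ of degree less than $m$, the operator $T$ induces a block triangular matrix with eigenvalues $u(a)\omega(a)^\beta$, $|\beta|<m$. If $\lambda I-T$ is onto, then the matrix it induces is onto, and therefore injective. This proves $\Sigma\subset\sigma(T)$ and the last assertion. In particular, $|u|\le\norm T$ on $V$.

Now let $\lambda\notin\Sigma$ and $|\lambda|>\rho$. Choose $m$ with $r(T|_{X_m})<|\lambda|$. It is enough to invert $\lambda I-T$ on $X/X_m$. Write
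\[
 \prod_{|\beta|<m}\frac{t-u(a)\omega(a)^\beta}{\lambda-u(a)\omega(a)^\beta}=\sum_ic_i(a)t^i,
 \qquad Q=\sum_i(c_i\circ\pi)T^i.
\]
The coefficients are symmetric in the eigenvalues and bounded on $V$, so $c_i\circ\pi\in H^\infty(\Omega)$. These functions are multipliers of $X$; in Theorem~\ref{th:two} they are constants. They commute with $T$ because $\pi\circ\varphi=\pi$. By the Cayley--Hamilton theorem at each $a\in V$, we have $QX_j\subset X_{j+1}$ for $j<m$. Thus $I-Q$ is invertible on $X/X_m$. Since
\[
 I-Q=\sum_i(c_i\circ\pi)(\lambda^iI-T^i)
\]
has $\lambda I-T$ as a commuting factor, $\lambda I-T$ is invertible on $X/X_m$ as well.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Let $\lambda\ne0$. Suppose that $\lambda I-T$ is invertible, or that $V$ is a point and $\lambda I-T$ is Fredholm. Let $-\kappa$ be its index. For every large $m$, the space $Y_m=(\lambda I-T)X_m$ has codimension $\kappa$ in $X_m$. For $f\in Y_m$, the series \eqref{eq:orbit} converges pointwise and $\norm{R_\lambda f}_X\le C_m\norm f_X$.
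\end{lemma}
\begin{proof}
Take $m$ with $\norm T\theta^m<|\lambda|$. Let $g\in X_m$ and $z\in\Omega$. Since $k(z_n,\pi(z))\le2d(z_n)$, estimate \eqref{eq:decay} gives $g(z_n)=O(\theta^{mn})$. Also, $\limsup|u_n(z)|^{1/n}\le|u(\pi(z))|\le\norm T$. Hence $\lambda^{-n}T^ng(z)\to0$, and telescoping gives $g=R_\lambda(\lambda I-T)g$. In particular, $\lambda I-T$ is injective on $X_m$.

The invertible case now follows from Lemma~\ref{lem:jets}. In the other case $X_m$ has finite codimension, so the restriction of $\lambda I-T$ is Fredholm of index $-\kappa$. Being injective, it is bounded below.
\end{proof}

\section{Proof of Theorem \ref{th:one}}\label{sec:one}

We first construct the factor that decays along forward orbits. Next we isolate one term of the orbit series, and then we compare the resulting estimate with $\rho$.

\begin{lemma}\label{lem:damping}
For each $w$ with $d(w)\ge1$ there is $h_w\in H^\infty(\Omega)$, with $\norm{h_w}_\infty\le1$ and $h_w|_V=0$, such that
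\[
 |h_w(y)|\gtrsim1,\qquad|h_w(y_j)|\lesssim\theta^j,\qquad y\in B(w,3s),\ j\ge0.
\]
\end{lemma}
\begin{proof}
Let $j_0$ be the first index with $d(w_{j_0})<1$. For $1\le j\le j_0$, let $\ell_j$ be extremal for $(w,w_j)$, and put
\[
 H=\sum_{j=1}^{j_0}j\,e^{-2k(w,w_j)}\frac{1+\ell_j}{1-\ell_j}.
\]
Then $\Real H>0$ and $\Real H(w_j)\ge j$ for $j\le j_0$. Moreover, $H(w)\lesssim1$ by \eqref{eq:drift}.

Let $y\in B(w,3s)$. We have $k(y_j,w_j)\le1$ for all $j$, and $k(y_j,w_{j_0})\le3$ for $j\ge j_0$. Harnack's inequality $\Real H(x)\le e^{2k(x,x')}\Real H(x')$ therefore gives
\[
 \Real H(y)\lesssim1,\qquad\Real H(y_j)\ge e^{-6}\min\{j,j_0\}.
\]

Let $\ell$ be extremal for $(\pi(w),w)$, and put $g=(\ell-\ell\circ\pi)/2$. This function vanishes on $V$, is bounded by $1$, and is $1$-Lipschitz for $k$. As $g(w)\ge\frac12\tanh1>3/8$, we have $|g(y)|\ge1/4$. By \eqref{eq:decay}, $|g(y_j)|\le d(y_j)\lesssim\theta^{j-j_0}$ for $j\ge j_0$. Since $e^{-1}<\theta$, the function $h_w=g\exp(-e^6H)$ has the required properties.
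\end{proof}

The next proposition is the main step. Theorem~\ref{th:one} uses only \eqref{eq:value} with $\kappa=0$.

\begin{proposition}\label{prop:isolate}
Let $\lambda\ne0$, $M\ge1$, $\kappa\in\N_0$ and $\tau=s/(2\kappa+2)$. For every large $m$ and every $\varepsilon>0$ there is $n_1$ with the following property. Let $n\ge n_1$ and $d(w)\ge1$, and suppose that:
\begin{enumerate}[(i)]
\item $E\in Hol(\Omega)$ satisfies $|E|\ge1/M$ and $|T^jE|\le M^{j+1}$ on $B(w,3s)$ for all $j\ge0$;
\item $S_0,\dots,S_\kappa$ are subsets of $B(w,2s)$ at mutual distances at least $\tau$;
\item $Z$ is a subspace of $H^\infty(\Omega)$ of codimension at most $\kappa$.
\end{enumerate}
Then there are an index $l$ and at most $e^{\varepsilon n}$ functions $f_i=Eh_w^mb_i$, with $b_i\in Z$ and $\norm{b_i}_\infty\le1$, such that
\begin{equation}\label{eq:value}
 |u_n(z)|\le e^{\varepsilon n}|\lambda|^n\max_i|R_\lambda f_i(z)|,\qquad z\in\varphi_n^{-1}(S_l).
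\end{equation}
If $\kappa=0$ and $u=E=1$, then also
\begin{equation}\label{eq:derivative}
 |\varphi_n'(z)\xi|_{z_n}\le e^{\varepsilon n}|\lambda|^n\max_i|(R_\lambda f_i)'(z)\xi|,
 \qquad z\in\varphi_n^{-1}(S_0),\ \xi\in\C^N.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that none of the sets $\varphi_n^{-1}(S_l)$ is empty. Let $C_1=C_1(N,\tau)$ be the constant of Lemma~\ref{lem:separation}, and take any $m$ with
\begin{equation}\label{eq:m}
 M\theta^m/|\lambda|\le(eC_1)^{-2\kappa-2}.
\end{equation}
By (i) and Lemma~\ref{lem:damping}, every function $f=Eh_w^mb$ with $b\in H^\infty$ satisfies
\begin{equation}\label{eq:tail}
 \sum_{j>J}|\lambda^{-j}T^jf|\lesssim\norm b_\infty(eC_1)^{-(2\kappa+2)J}\quad\text{on }B(w,3s),\qquad J\ge0.
\end{equation}
In particular, $R_\lambda f$ converges locally uniformly on $\varphi_n^{-1}(B(w,3s))$.

\emph{The test functions.} Let $0<\epsilon<1$ be small, to be fixed below, and put $J=\lceil2\epsilon n\rceil$. Let $\mathcal P$ be the space that Lemma~\ref{lem:separation} provides for $w$ and $\epsilon$. Let $\mathcal W$ be the span of all products of at most $(2\kappa+2)(n+J+1)+1$ elements of $\mathcal P$. Since $\dim\mathcal P\le K(N,\epsilon)$, we have $\dim\mathcal W\lesssim n^K$. Take for $(b_i)$ an Auerbach basis of $\mathcal W\cap Z$ in the supremum norm. Thus $\norm{b_i}_\infty=1$, and the coefficients of any $b\in\mathcal W\cap Z$ have modulus at most $\norm b_\infty$.

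\emph{Isolating the $n$th term.} Choose arbitrary points $z^l\in\varphi_n^{-1}(S_l)$, $0\le l\le\kappa$, and put $y^l=z^l_n$. Fix $l$ and consider the points
\[
 z^{l'}_j,\qquad0\le l'\le\kappa,\quad0\le j\le n+J,\quad(l',j)\ne(l,n).
\]
Each is at distance at least $\tau$ from $y^l$. For $j=n$ this is (ii). For $j\ne n$ the distance is at least $\eta/n_0-4s\ge s$, by \eqref{eq:gap}. Furthermore, \eqref{eq:drift} shows that only a bounded number of the points with $j<n$ lie in the ball $B(w,R)$ of Lemma~\ref{lem:separation}.

Apply that lemma to each of the points, and multiply the squares of the functions obtained. This gives $Q_l\in\mathcal W$ that equals $1$ at $y^l$, vanishes to second order at all the listed points, and satisfies
\begin{equation}\label{eq:Q}
 \norm{Q_l}_\infty\le C_\epsilon\bigl(e^{\epsilon n}C_1^J\bigr)^{2\kappa+2}.
\end{equation}
By (iii), some combination $b=\sum c_lQ_l$ with $\max|c_l|=1$ lies in $Z$. Take $l$ with $|c_l|=1$, and put $f=Eh_w^mb$. Then
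\[
 R_\lambda f(z^l)=\lambda^{-n-1}u_n(z^l)\Bigl(f(y^l)+\sum_{j>J}\lambda^{-j}T^jf(y^l)\Bigr).
\]
Here $|f(y^l)|\gtrsim1$, while the sum is $O(e^{-\epsilon n})$ by \eqref{eq:tail} and \eqref{eq:Q}. For large $n$, expanding $b$ in the basis therefore gives
\[
 |u_n(z^l)|\lesssim|\lambda|^nn^Ke^{C_2\epsilon n}\max_i|R_\lambda f_i(z^l)|,
 \qquad C_2=(2\kappa+2)(1+2\log C_1).
\]
Fix $\epsilon<\varepsilon/C_2$. For $n\ge n_1$, with $n_1$ independent of all the choices, every tuple $(z^0,\dots,z^\kappa)$ contains a point at which the inequality in \eqref{eq:value} holds. The $f_i$ do not depend on the tuple. So the inequality cannot fail somewhere in each of the sets $\varphi_n^{-1}(S_l)$, and \eqref{eq:value} follows.

\emph{Derivatives.} Let $\kappa=0$ and $u=E=1$. Given $z=z^0$ and $\xi$, put $y=z_n$ and $\xi'=\varphi_n'(z)\xi$. By \eqref{eq:metric}, one of the functions $\chi=\chi_i$ has $|\chi'(y)\xi'|\gtrsim|\xi'|_y$. Take $b=Q_0\cdot(\chi-\chi(y))\in\mathcal W$ and $f=h_w^mb$. Because the zeros of $Q_0$ are of second order,
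\[
 \lambda^{n+1}(R_\lambda f)'(z)\xi=h_w(y)^m\chi'(y)\xi'+F'(y)\xi',\qquad F=\sum_{j>J}\lambda^{-j}T^jf.
\]
We have $F=O(e^{-\epsilon n})$ on $B(y,s)$, so Cauchy's estimate gives $|F'(y)\xi'|\lesssim e^{-\epsilon n}|\xi'|_y$. Expanding $b$ as before proves \eqref{eq:derivative}.
\end{proof}

For $X=A^p_\alpha(\Omega)$, define
\[
 \mu_n(S)=\int_{\varphi_n^{-1}(S)}|u_n|^p\,d\nu,\qquad
 \Gamma_n=\sup_{d(w)\ge1}\Bigl(\frac{\mu_n(B(w,s))}{\nu(B(w,s))}\Bigr)^{1/p}.
\]
For $X=H^\infty(\Omega)$, let $\Gamma_n$ be the supremum of $|u_n|$ over all the sets $\varphi_n^{-1}(B(w,s))$ with $d(w)\ge1$. An empty supremum is $0$.

\begin{lemma}\label{lem:radius}
For these spaces, $\lim_{j\to\infty}\norm{T^n|_{X_j}}\lesssim\Gamma_n$ and $\rho=\lim_{n\to\infty}\Gamma_n^{1/n}$.
\end{lemma}
\begin{proof}
Let $f\in X_j$ and $0<d(z)<2$. Take $a\in V$ nearest to $z$ and $\gamma$ extremal for $(a,z)$. The Schwarz lemma for $f\circ\gamma$ on the disc of radius $\tanh3$ gives
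\begin{equation}\label{eq:near}
 |f(z)|\le\Bigl(\frac{\tanh2}{\tanh3}\Bigr)^j\sup_{B(z,5)}|f|.
\end{equation}
The first assertion for $H^\infty$ follows at once.

For $A^p_\alpha$ we have $\norm{T^nf}^p=\int|f|^p\,d\mu_n$. By \eqref{eq:submean} with $R=0$ and Fubini's theorem, the integral over $\{d\ge2\}$ is at most $C\Gamma_n^p\norm f^p$. Testing $T^n$ on $E_w$ gives $\mu_n(B(w,6))\lesssim\norm{T^n}^pv(w)$ for all $w$. Hence, by \eqref{eq:near} and \eqref{eq:submean}, the integral over $\{d<2\}$ is at most
\[
 C(\tanh2/\tanh3)^{jp}\norm{T^n}^p\norm f^p.
\]
Letting $j\to\infty$ proves the first assertion.

In both cases it follows that $\rho^n\lesssim\Gamma_n$. Conversely, testing on $E_wh_w^j\in X_j$ gives $\Gamma_n\le C_j\norm{T^n|_{X_j}}$ for every $j$. Thus $\limsup\Gamma_n^{1/n}\le\rho$.
\end{proof}

We can now finish the proof. Let $\lambda\notin\sigma(T)$; then $\lambda\ne0$ by Lemma~\ref{lem:jets}. By Lemma~\ref{lem:bergman}, or trivially for $H^\infty$, we have $|T^jE_w|\lesssim\norm T^j$ on $B(w,3s)$. Hence Proposition~\ref{prop:isolate} applies with $E=E_w$, $\kappa=0$, $S_0=B(w,s)$ and a constant $M$ independent of $w$. The functions $f_i$ belong to $X_m$, so Lemma~\ref{lem:resolvent} gives $\norm{R_\lambda f_i}\lesssim\norm{E_w}$. Taking norms in \eqref{eq:value}, we obtain
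\[
 \Gamma_n\lesssim e^{2\varepsilon n}|\lambda|^n,\qquad n\ge n_1.
\]
Since $\varepsilon$ is arbitrary, Lemma~\ref{lem:radius} shows that $\rho\le|\lambda|$. The spectrum is closed and contains $0$, so it contains $\{|\lambda|\le\rho\}$. Together with Lemma~\ref{lem:jets}, this proves the formula for $\sigma(T)$.

If $V$ is a point, then each $X_m$ has finite codimension, and so $r_{ess}(T)\le\rho$. Equality holds because the part of $\sigma(T)$ in $\{|\lambda|>r_{ess}(T)\}$ is countable. \qed

\section{Proof of Theorem \ref{th:two}}\label{sec:two}

Here $T=C_\varphi$ and $V=\{a\}$. After a translation, or a conjugation by an automorphism of $\B_N$ or $\D$, we may assume that $a=0$. Fix $\lambda\ne0$. On the first three spaces assume that $\lambda I-T$ is Fredholm, and on the last two that it is invertible. We shall show, for each $\varepsilon>0$ and all large $n$, that
\begin{equation}\label{eq:goal}
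 \lim_{j\to\infty}\norm{T^n|_{X_j}}\lesssim K_n,\qquad K_n=e^{2\varepsilon n}|\lambda|^n.
\end{equation}
This gives $\rho\le|\lambda|$. Formula \eqref{eq:formula} and the equality $\rho=r_{ess}(T)$ then follow as at the end of Section~\ref{sec:one}. The statement about $\sigma_{ess}$ follows too, since that set is closed and nonempty.

Let $\kappa$ be as in Lemma~\ref{lem:resolvent}; it does not depend on $m$. We apply Proposition~\ref{prop:isolate} with a bounded function $E$ and with
\[
 Z=\{b\in H^\infty:Eh_w^mb\in Y_m\}.
\]
The functions $g_i=R_\lambda f_i$ then satisfy $\norm{g_i}_X\lesssim\norm E_X$. On the last two spaces we take $E=1$ and $S_0=B(w,s)$. On the first three we take the shells
\[
 S_l=\{z:s_l\le k(z,w)<s_l+\tau\},\qquad s_l=s+2l\tau,\qquad0\le l\le\kappa.
\]
We shall also use that, by Montel's theorem, the unit ball of $X_j$ tends to $0$ uniformly on compact sets as $j\to\infty$.

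\begin{lemma}
Estimate \eqref{eq:goal} holds on $A^p_\alpha(\Omega)$ and on $H^\infty(\Omega)$.
\end{lemma}
\begin{proof}
Take $E=E_w$. By Lemma~\ref{lem:radius}, it suffices to prove that $\Gamma_n\lesssim K_n$. The connected set $\varphi_n(\Omega)$ contains $0$, so if it meets $B(w,s)$, it meets every $S_l$. In view of \eqref{eq:value}, this settles $H^\infty$.

On $A^p_\alpha$, inequality \eqref{eq:value} gives $\mu_n(S_l)\lesssim K_n^pv(w)$ for some $l$. We claim that $\mu_n(B(w,s_l))\lesssim\mu_n(S_l)$. In polar coordinates $z=t\zeta$, $\zeta\in\partial\Omega$, the radial part of $\nu$ is comparable to $t^{2N-1}(1-t)^\alpha\,dt$, and $|\zeta|_{t\zeta}\lesssim1/(1-t)$.

Consider a ray that meets $\varphi_n^{-1}(B(w,s_l))$, and let $t_0$ be the infimum of the corresponding parameters. Then $k(\varphi_n(t_0\zeta),w)=s_l$. Hence $k(0,t_0\zeta)\ge1/2$, and $t_0\gtrsim1$. The part of the ray in this preimage has measure $O((1-t_0)^{1+\alpha})$. On the other hand, for a small constant $c$, the map $t\mapsto\varphi_n(t\zeta)$ sends $(t_0-c(1-t_0),t_0)$ into $S_l$. This interval has measure comparable to $(1-t_0)^{1+\alpha}$. Integrating over the rays proves the claim.
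\end{proof}

For Hardy spaces we use a measure that plays the role of the counting function in Shapiro's work \cite{Sha}. We also use the Carleson--H\"ormander theorem \cite[Section 2.2]{CM}: if a measure $\mu$ on $\overline{\B}_N$ satisfies
\begin{equation}\label{eq:carleson}
 \mu\{z:|1-\langle z,\zeta\rangle|<h\}\le Ah^N,\qquad\zeta\in\partial\B_N,\ h>0,
\end{equation}
then $\int|f|^p\,d\mu\lesssim A\norm f_{H^p}^p$ for all polynomials $f$. Let
\[
 F_x(z)=(1-|x|^2)^{N/2}(1-\langle z,x\rangle)^{-N}
\]
be the normalized kernel of $H^2$. For $h<1$ and $x=(1-h)\zeta$, we have $|F_x|^2\gtrsim h^{-N}$ on the set in \eqref{eq:carleson}.

\begin{lemma}
Estimate \eqref{eq:goal} holds on $H^p(\B_N)$.
\end{lemma}
\begin{proof}
For $\zeta\in\partial\B_N$ and $t\in\D$, put $\psi_\zeta(t)=\varphi_n(t\zeta)$ and $D_\zeta(t)=|\psi_\zeta'(t)|^2_{\psi_\zeta(t)}$. Define
\[
 \Lambda_n(S)=\int_{\partial\B_N}\int_{\psi_\zeta^{-1}(S)}D_\zeta(t)\log\frac1{|t|}\,dA(t)\,d\varsigma(\zeta).
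\]
The Littlewood--Paley identity on slices shows that $\Lambda_n$ is finite on compact sets and that
\begin{equation}\label{eq:LP}
 \norm{f\circ\varphi_n}_{H^2}^2\lesssim|f(0)|^2+\int|\grad f|^2\,d\Lambda_n.
\end{equation}
We first prove that
\begin{equation}\label{eq:counting}
 \Lambda_n(B(w,s))\lesssim K_n^p(1-|w|)^N,\qquad d(w)\ge1.
\end{equation}
Take $E=(1-|w|^2)^NF_w^2$. This function is uniformly bounded, has modulus comparable to $1$ on $B(w,3s)$, and satisfies $\norm E_{H^p}^p\lesssim(1-|w|)^N$. Let $U_\zeta$ be the least harmonic majorant of
\[
 t\longmapsto(e^{\varepsilon n}|\lambda|^n)^p\sum_i|g_i(t\zeta)|^p.
\]
It exists for almost every $\zeta$, and $\int U_\zeta(0)\,d\varsigma\lesssim K_n^p(1-|w|)^N$. By \eqref{eq:value}, $U_\zeta\ge1$ on $\psi_\zeta^{-1}(S_l)$.

Let $G$ be the Green potential in $\D$ of the restriction of $D_\zeta\,dA$ to a compact subset of $\psi_\zeta^{-1}(B(w,s))$. On that set, $D_\zeta\lesssim\Delta\sum_i|\chi_i\circ\psi_\zeta|^2$ by \eqref{eq:metric}. As $|\chi_i|<1$, we get $G\le C$ with $C=C(N)$. Let $O$ be the component of $\{t:k(\psi_\zeta(t),w)>s_l\}$ that contains $0$. The function $G$ is harmonic in $O$, continuous on $\overline\D$, and zero on $\partial\D$. On $\partial O\cap\D$ we have $\psi_\zeta\in S_l$, and so $G\le CU_\zeta$. The maximum principle gives $G(0)\le CU_\zeta(0)$. Exhausting by compact sets and integrating in $\zeta$ proves \eqref{eq:counting}.

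By \eqref{eq:metric} and the sub-mean-value inequality, $|\grad f(z)|^2$ is at most a constant times the mean of $|\grad f|^2$ over $B(z,s)$. The volume of this ball is comparable to $(1-|z|)^{N+1}$. Therefore \eqref{eq:counting} gives
\[
 \int_{\{d\ge2\}}|\grad f|^2\,d\Lambda_n\lesssim K_n^p\int_{\B_N}\frac{|\grad f(z)|^2}{1-|z|^2}\,d\mathrm{vol}(z).
\]
The identity $|\grad f|^2=(1-|z|^2)(|f'(z)|^2-|f'(z)z|^2)$ shows that
\[
 \frac{|\grad F_x(z)|^2}{1-|z|^2}\lesssim\frac{(1-|x|^2)^N}{|1-\langle z,x\rangle|^{2N+1}}.
\]
The volume integral of the right side is bounded in $x$, by \cite[Proposition 1.4.10]{Rud}. Also, $F_x\to0$ locally uniformly as $|x|\to1$. Hence \eqref{eq:LP} yields
\[
 \limsup_{|x|\to1}\norm{F_x\circ\varphi_n}_{H^2}^2\lesssim K_n^p.
\]

Let $\mu$ be the image of $\varsigma$ under the boundary values of $\varphi_n$. We have shown that \eqref{eq:carleson} holds with $A\lesssim K_n^p$ for all $h\le h_0$, where $h_0$ depends on $n$. For $h>h_0$, the part of the set in \eqref{eq:carleson} where $|z|>1-h_0/4$ is covered by $O((h/h_0)^N)$ such sets of size $h_0$. So the restriction of $\mu$ to $\{|z|>1-h_0/4\}$ satisfies \eqref{eq:carleson} for all $h$, with $A\lesssim K_n^p$. For polynomials $f$, and then for all $f\in H^p$, we obtain
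\[
 \norm{T^nf}_{H^p}^p\le CK_n^p\norm f_{H^p}^p+\sup_{|z|\le1-h_0/4}|f(z)|^p.
\]
Take $f$ in the unit ball of $X_j$ and let $j\to\infty$.
\end{proof}

\begin{lemma}
Estimate \eqref{eq:goal} holds on $\Bloch(\Omega)$.
\end{lemma}
\begin{proof}
If $d(z_n)\ge1$, then \eqref{eq:derivative} with $w=z_n$ gives $|\varphi_n'(z)\xi|_{z_n}\lesssim K_n|\xi|_z$. At the remaining points we use $|\varphi_n'(z)\xi|_{z_n}\le|\xi|_z$. Thus
\[
 \sup_\Omega|\grad(T^nf)|\le CK_n\norm f_{\Bloch}+\sup_{\{d\le1\}}|\grad f|.
\]
The last term tends to $0$ uniformly on the unit ball of $X_j$ as $j\to\infty$.
\end{proof}

The two cases in the next proof correspond to the two conditions in Smith's compactness criterion \cite{Smi}.

\begin{lemma}
Estimate \eqref{eq:goal} holds on $BMOA(\D)$.
\end{lemma}
\begin{proof}
Fix $x\in\D$, and put $\Phi=\varphi_n\circ\gamma_x$ and
\[
 I(S)=\int_{\Phi^{-1}(S)}\frac{|\Phi'(t)|^2}{(1-|\Phi(t)|^2)^2}\log\frac1{|t|}\,dA(t).
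\]
Inequality \eqref{eq:derivative} and the Littlewood--Paley identity for $g_i\circ\gamma_x$ give $I(B(w,s))\lesssim K_n^2$ whenever $d(w)\ge1$, uniformly in $x$. We combine this with Green's formula. If $W$ is smooth and $(1-|z|^2)^2\Delta W\le C\mathbf 1_S$, then the means of $W\circ\Phi$ over circles about $0$ are at most $W(\Phi(0))+CI(S)$.

Let $\norm f_{BMOA}\le1$ and $w=\Phi(0)$. Suppose first that $d(w)\ge1$. Let $U$ be the least harmonic majorant of $|f-f(w)|^2$, so that $U(w)\le1$. Fix a smooth function $0\le\vartheta_0\le1$ that equals $1$ near $0$ and has compact support in $B(0,s)$. Put $\vartheta=\vartheta_0\circ\gamma_w$ and
\[
 W=\vartheta|f-f(w)|^2+(1-\vartheta)U.
\]
Then $W\ge|f-f(w)|^2$ and $W(w)=0$. M\"obius invariance and the estimates of Harnack and Cauchy give $(1-|z|^2)^2\Delta W\lesssim\mathbf 1_{B(w,s)}$. Hence $\norm{f\circ\Phi-f(w)}_{H^2}\lesssim K_n$.

Suppose now that $d(w)<1$. Let $U$ be the least harmonic majorant of $|f|^2$. Fix a smooth function $0\le\vartheta\le1$ that equals $1$ on $\{d\le2\}$ and $0$ on $\{d\ge3\}$, and take $W=(1-\vartheta)U$. Then $W(w)=0$. The Laplacian of $W$ is uniformly bounded and is supported in $\{2\le d\le3\}$, which is covered by a fixed number of balls $B(w',s)$ with $d(w')\ge1$. Therefore
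\[
 \norm{f\circ\Phi-f(w)}_{H^2}^2\le\norm{f\circ\Phi}_{H^2}^2\le CK_n^2+\sup_{\{d\le3\}}|f|^2.
\]
Take the supremum over $x$ and over the unit ball of $X_j$, and let $j\to\infty$.
\end{proof}

These four lemmas prove Theorem~\ref{th:two}.

\section{Examples: two phenomena in the ball}\label{sec:examples}

\subsection{Maps that fix a slice}

Let $g:\B_2\to\D$ be holomorphic, and suppose that the closure $G$ of $\{g(t,0):t\in\D\}$ lies in $\D$. Put
\[
 \varphi(t,t')=(t,\,t'g(t,t')).
\]
The weight $\delta^\alpha$ is radial in $t'$, so $C_\varphi$ is a contraction on $A^p_\alpha(\B_2)$ by Littlewood's subordination principle. The fixed set is $\{t'=0\}$. The eigenvalues there are $1$ and $g(t,0)$, so this set is uniformly attracting. Theorem~\ref{th:one} gives
\[
 \sigma(C_\varphi)=\{|\lambda|\le\rho\}\cup\{1\}\cup\bigcup_{j\ge1}\{\omega^j:\omega\in G\}.
\]
Writing $f\in X_m$ as $t'^mF$ and applying subordination to $F$, we get $\norm{C_\varphi|_{X_m}}\le\norm g_\infty^m$. So $\rho=0$ if $\norm g_\infty<1$. The spectrum can thus have interior points without containing any circle about the origin.

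\subsection{Rational maps with large spectral radius}

On the disc, a composition operator with an interior fixed point has spectral radius $1$ on $H^p$. The same holds on $H^2(\B_N)$ for symbols in the Schur--Agler class \cite{Jur}. For general symbols there is no bound at all.

Let $N\ge2$ and write $z\cdot z=\sum z_i^2$; in this subsection, subscripts of points denote coordinates. The Cayley transform
\[
 w_1=\frac{1-z_1}{1+z_1},\qquad w'=\frac{(z_2,\dots,z_N)}{1+z_1}
\]
identifies $\B_N$ with $\{\Real w_1>|w'|^2\}$. Put $\tilde w=w_1-w'\cdot w'$. For $0<b<1$, define
\[
 L(w)=(w_1-(1-b^2)\,w'\cdot w',\ bw'),\qquad\Psi(z)=(z\cdot z)z,\qquad\varphi=\Psi\circ L.
\]
The map $L$ does not decrease $\Real w_1-|w'|^2$, and it sends $(\tilde w,w')$ to $(\tilde w,bw')$. Hence $\varphi$ is a rational self-map of $\B_N$ with $\varphi(0)=0$ and $\varphi'(0)=0$.

The operator $C_\Psi$ is a contraction on $H^p$, by subordination on slices. To treat $C_L$, let $y$ be the Cayley image of $x\in\B_N$, and put $h=\Real y_1-|y'|^2$. Then
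\begin{equation}\label{eq:cayley}
 |F_x|^2=\frac{h^N|1+w_1|^{2N}}{|w_1+\bar y_1-2\langle w',y'\rangle|^{2N}},\qquad
 d\varsigma=c\,\frac{d(\Imag w_1)\,d\mathrm{vol}(w')}{|1+w_1|^{2N}}.
\end{equation}
We have $\Real(w_1+\bar y_1-2\langle w',y'\rangle)\ge h+|w'-y'|^2$ and $|1+L_1(w)|\le2|1+w_1|$. Integrating first in $\Imag w_1$ gives
\[
 \norm{F_x\circ L}_{H^2}^2\lesssim\int_{\C^{N-1}}\frac{h^N\,d\mathrm{vol}(w')}{(h+|bw'-y'|^2)^{2N-1}}\lesssim b^{2-2N}.
\]
By the Carleson--H\"ormander theorem, $C_L$, and hence $C_\varphi$, is bounded on every $H^p$.

Next, $z\cdot z=1-4\tilde w/(1+w_1)^2$, and $\Psi$ cubes this quantity. Conjugate $\varphi_n$ by the dilation $(w_1,w')\mapsto(\epsilon^2w_1,\epsilon w')$ and let $\epsilon\to0$. The limit is the map $(\tilde w,w')\mapsto(3^n\tilde w,b^nw')$. We test $C_\varphi^n$ on $F_x^{2/p}$ with $y=(\epsilon^2,0)$. By \eqref{eq:cayley} and Fatou's lemma,
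\[
 \norm{C_\varphi^n}^p\gtrsim\int\frac{d(\Imag\tilde w)\,d\mathrm{vol}(w')}{|1+3^n\tilde w+b^{2n}w'\cdot w'|^{2N}},
 \qquad\text{where }\Real\tilde w=2|\Imag w'|^2.
\]
The integrand is bounded below on the set where $|\Real w'|\le b^{-n}$, $|\Imag w'|\le3^{-n/2}$ and $|\Imag\tilde w|\le3^{-n}$. Consequently,
\[
 r(C_\varphi)\ge\bigl(b^{1-N}3^{-(N+1)/2}\bigr)^{1/p}.
\]
When the right side exceeds $1$, Theorem~\ref{th:two} gives, on $H^p(\B_N)$,
\[
 \sigma(C_\varphi)=\sigma_{ess}(C_\varphi)=\{|\lambda|\le r(C_\varphi)\}.
\]
The radius tends to infinity as $b\to0$.

\appendix
\section{An auxiliary separation lemma}

The lemma below supplies the factors used in Proposition~\ref{prop:isolate}. Polynomials like $P$ in its proof, which vanish at a point of the circle and have almost minimal norm, are familiar from Hal\'asz's work on power sums.

\begin{lemma}\label{lem:separation}
Let $0<\tau<1/2$ and $\epsilon>0$. There are constants $C_1=C_1(N,\tau)\ge1$, $K=K(N,\epsilon)$ and $R=R(N,\epsilon)$ with the following property. For each $w\in\Omega$ there is a subspace $\mathcal P\subset H^\infty(\Omega)$ of dimension at most $K$, containing $1,\chi_1,\dots,\chi_N$, such that, in the coordinates at $w$:
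\begin{enumerate}[(i)]
\item if $\norm y_1\le1/4$ and $k(x,y)\ge\tau$, then some $q\in\mathcal P$ has $q(y)=1$, $q(x)=0$ and $\norm q_\infty\le C_1$;
\item if in addition $k(x,w)\ge R$, then $q$ can be chosen with $\norm q_\infty\le e^\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), estimate \eqref{eq:metric} forces $\norm{x-y}_1\ge\tau/2$. Since
\[
 |\chi_i(x)-\chi_i(y)|=\frac{2|x_i-y_i|}{|2-x_i||2-y_i|}\gtrsim\frac{|x_i-y_i|}{1+|x_i-y_i|},
\]
the function $q=(\chi_i-\chi_i(x))/(\chi_i(y)-\chi_i(x))$ works for some $i$.

For (ii), choose a polynomial $P$ such that $P(1)=0$, $|P|<e^\epsilon$ on $\overline\D$, and $|P|>1$ on $\{|t|\le1/2\}$. To obtain one, approximate $e^{\epsilon/2}(1-t)^c$ uniformly on $\overline\D$, with $c>0$ small, and subtract the value at $1$. Choose $t_0\in(1/2,1)$ with $|P|<e^\epsilon$ on $\{|t|\le1/t_0\}$. Put $\delta_0=(1-t_0^2)/8$ and $A=N(2+1/\delta_0)$.

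Take a $\delta_0$-net, for $\norm\cdot_1$, of $\partial\Omega\cap\{\norm\zeta_1\le A+1\}$, with cardinality bounded in terms of $N$ and $\epsilon$. For each point $\zeta$ of the net, take a linear functional $L$ with $\Real L<1$ on $\Omega$ and $\Real L(\zeta)=1$. Add the coordinates $x_1,\dots,x_N$ to this list. Every listed $L$ satisfies $|L|\le\norm\cdot_1$. The function $g=L/(2-L)$ maps $\Omega$ into $\D$, and
\[
 |g(y)|\le\frac17,\qquad
 1-|g|^2=\frac{4\Real(1-L)}{|2-L|^2}\le4\min\Bigl\{\Real(1-L),\frac1{|2-L|}\Bigr\}.
\]
Let $\mathcal P$ be spanned by the powers of these functions $g$ up to the degree of $P$, and put $R=1+A/\delta_0$.

Suppose that $k(x,w)\ge R$. If $\norm x_1\le A$ and $\delta_1(x)\ge\delta_0$, then $\delta_1\ge\delta_0$ on the segment $[0,x]$, by convexity. Then \eqref{eq:metric} gives $k(x,w)\le A/\delta_0$, a contradiction. So either some coordinate has $|2-x_i|\ge1/\delta_0$, or some listed $L$ has $\Real(1-L(x))\le2\delta_0$. In both cases one of the functions $g$ satisfies $|g(x)|\ge t_0$, and
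\[
 q=\frac{P(g/g(x))}{P(g(y)/g(x))}
\]
has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aba} M. Abate, \emph{Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Rende, 1989.

\bibitem{AL} R. Aron and M. Lindstr\"om, \emph{Spectra of weighted composition operators on weighted Banach spaces of analytic functions}, Israel J. Math. \textbf{141} (2004), 263--276.

\bibitem{Bou} P. S. Bourdon, \emph{Spectra of some composition operators and associated weighted composition operators}, arXiv:0908.1405.

\bibitem{Cow} C. C. Cowen, \emph{Composition operators on $H^2$}, J. Operator Theory \textbf{9} (1983), 77--106.

\bibitem{CM94} C. C. Cowen and B. D. MacCluer, \emph{Spectra of some composition operators}, J. Funct. Anal. \textbf{125} (1994), 223--251.

\bibitem{CM} C. C. Cowen and B. D. MacCluer, \emph{Composition operators on spaces of analytic functions}, CRC Press, Boca Raton, 1995.

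\bibitem{Fra} S. Frankel, \emph{Applications of affine geometry to geometric function theory in several complex variables, I}, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991), 183--208.

\bibitem{GMOS} P. Galanopoulos, A. Mahillo, J. Oliva-Maza and A. G. Siskakis, \emph{Hausdorff matrices on the BMOA and Bloch spaces}, arXiv preprint, October 2026.

\bibitem{GLW} P. Galindo, M. Lindstr\"om and N. Wikman, \emph{Spectra of weighted composition operators on analytic function spaces}, Mediterr. J. Math. \textbf{17} (2020).

\bibitem{GM} E. A. Gallardo-Guti\'errez and V. Matache, \emph{Conjectures on spectra of composition operators and related issues}, Adv. Math. \textbf{322} (2017), 1085--1098.

\bibitem{JC} L. Jiang and Z. Chen, \emph{Spectra of linear fractional composition operators on $H^2(B_N)$}, arXiv:1011.6020.

\bibitem{Jur} M. T. Jury, \emph{Valiron's theorem in the unit ball and spectra of composition operators}, J. Math. Anal. Appl. \textbf{368} (2010), 482--490.

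\bibitem{Kam} H. Kamowitz, \emph{The spectra of composition operators on $H^p$}, J. Funct. Anal. \textbf{18} (1975), 132--150.

\bibitem{Lem} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem{LP} M. Lindstr\"om and N. Palmberg, \emph{Spectra of composition operators on BMOA}, Integral Equations Operator Theory \textbf{53} (2005), 75--86.

\bibitem{Mac} B. D. MacCluer, \emph{Spectra of compact composition operators on $H^p(B_N)$}, Analysis \textbf{4} (1984), 87--103.

\bibitem{MS} B. D. MacCluer and K. Saxe, \emph{Spectra of composition operators on the Bloch and Bergman spaces}, Israel J. Math. \textbf{128} (2002), 325--354.

\bibitem{Rud} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, New York, 1980.

\bibitem{Sha} J. H. Shapiro, \emph{The essential norm of a composition operator}, Ann. of Math. \textbf{125} (1987), 375--404.

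\bibitem{Smi} W. Smith, \emph{Compactness of composition operators on BMOA}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2715--2725.

\bibitem{Zhe} L. Zheng, \emph{The essential norms and spectra of composition operators on $H^\infty$}, Pacific J. Math. \textbf{203} (2002), 503--510.

\end{thebibliography}

\end{document}
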